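\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathscr E}}
\newcommand{\W}{{\mathscr W}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\rs}{{\mathcal R}}
\newcommand{\cs}{{\mathcal C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\nper}[1]{|#1|_{\rm per}}

\title[Screened particles and equi-spaced ground states: a short proof]{A short proof of the convergence of screened particles to equi-spaced ground states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{hyperref}
\begin{document}

\begin{abstract}
This note gives a short, self-contained proof of the results of De Luca, Goldman and Ponsiglione on periodic screened particles on the line. The energy is the squared $s$-Gagliardo seminorm of the potential of the particles, mollified on scale $\ep$ when $s\ge\frac12$. Its ground states are equi-spaced, its gradient flow avoids collisions and approaches them exponentially fast, and the mollified flows converge as $\ep\to0$, uniformly in time.

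By counting pairs of particles in an interval, we write the energy as a pair interaction which is convex outside the core. Minimality then follows from a tangent line inequality, and collisions are excluded because the smallest gap cannot decrease. One argument covers all $s\in(0,1)$. It also gives explicit conditions on $\ep$, independent of the period, and an error of order $\ep^2$ for the trajectories.

\vskip .3truecm \noindent \textsc{Keywords}: Fractional Seminorms; Crystallization; Gradient Flows; Maximum Principle
\vskip.1truecm \noindent \textsc{Mathematics Subject Classification}: 35R11, 82C22, 74N15
\end{abstract}
\maketitle

{\small \tableofcontents}

\section*{Introduction}

Equal charges on a line, immersed in a uniform neutralizing background, tend to arrange themselves at equal distances. Motivated by the model for misfit dislocations in \cite{DPS}, De Luca, Goldman and Ponsiglione \cite{DGP} proved a static and dynamical form of this principle for fractional energies. Our purpose is to give a simpler proof of their theorem.

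Consider a $\Lambda$-periodic configuration with $\Lambda$ particles per period. Let $\mu$ be its empirical measure and let $u$ be the periodic function with $u'=\ud x-\mu$. For $0<s<\frac12$ the energy is
\[
\E^s=\frac12\int_0^\Lambda\ud x\int_\R\frac{|u(x)-u(y)|^2}{|x-y|^{1+2s}}\ud y .
\]
For $\frac12\le s<1$ this integral diverges, and one uses the energy $\E^s_\ep$ of a mollification of $u$ on scale $\ep$.

The main result of \cite{DGP} has three parts. First, the minimizers of $\E^s$, and of $\E^s_\ep$ for small $\ep$, are the equi-spaced configurations. Second, the gradient flow starting from distinct particles has no collisions and converges to a minimizer with exponential rate $\gamma(s)\Lambda^{-2s}$, which is optimal in $\Lambda$. Third, for $s\ge\frac12$ the trajectories converge as $\ep\to0$, uniformly on $[0,+\infty)$, to those of a renormalized energy. We prove the first part in Theorems \ref{minsub} and \ref{minsuper}, the second in Theorem \ref{decay} and Remark \ref{sharp}, and the third in Theorem \ref{limit}. No result from the literature is used in the proofs.

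Most of the work in \cite{DGP} concerns particles that are close to each other. For $s<\frac12$, it consists of estimates on splitting and merging clusters, followed by an analysis of the slope of the energy at a hypothetical collision time. For $s\ge\frac12$, it consists of an asymptotic lower bound for the energy, which at $s=\frac12$ rests on a multiscale construction of annuli.

We replace these steps with two observations. The first is that the increment of $u$ over an interval is the length of the interval minus the number of particles in it. Squaring and integrating, we find that the energy is, up to a constant, a pair interaction with a potential $g$ whose second derivative is the periodization of $|t|^{-1-2s}$. For $s<\frac12$, $g$ is convex on the closed interval $[0,\Lambda]$, so multiple particles need no separate treatment. For $s\ge\frac12$, the mollified potential can lose convexity only where it is very large, so it still lies above its tangent lines at $1,\dots,\Lambda-1$. The second observation is that, by convexity, the smallest gap does not decrease along the flow. Thus the trajectories never approach the region where the energy is singular or non-convex.

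The proof gives somewhat more than the original statements. The ground states are equi-spaced for all $\ep\le\frac1{16}$, whatever the period, the exponent $s\ge\frac12$ and the mollifier. For the dynamics it is enough that $2\ep$ be less than the smallest initial gap, and the trajectories converge with error $\mathrm O(\ep^2)$. Two conventions of \cite{DGP}, on the labelling of the particles and on the constant subtracted in the renormalization, need a small adjustment; see Remarks \ref{labels} and \ref{self}.

The static problem has been revisited in two recent papers. Pini and Santilli \cite{PS} extend the scheme of \cite{DGP} to $(s,p)$-seminorms. The work closest to ours is by De Luca, Pini, Ponsiglione and Santilli \cite{DPPS}, who also pass to a pair interaction. They do so by Fourier series, then decompose the potential into Poisson kernels, apply the universal optimality theorem of Cohn and Kumar \cite{CK}, and exclude multiple particles by a limiting argument. Their result covers $-\frac12<s<\frac12$, and so includes non-positive exponents, which we do not consider. It does not treat the mollified energies or the dynamics.

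The tools we use are all known in related settings. The counting identity is the formula for the number variance in terms of overlaps of windows; see Torquato and Stillinger \cite{TS}. Up to normalization, $g$ is the periodic Riesz potential, whose convexity is a standard tool for one-dimensional gases \cite{Lewin,Pei}. Grouping a convex interaction by $k$-th neighbours is a classical device, found in Ventevogel \cite{V} and, for the logarithmic gas, in \cite{SS,L}. The comparison of forces at an extremal gap was used by Georgakopoulos and Kolountzakis \cite{GK} to classify equilibria. Its dynamical form appears in Hardin, Saff, Shu and Tadmor \cite{HSST} for hypersingular interactions, and in Abuzaid, Healey and Peltola \cite[Section 4]{AHP}, who deduce exponential convergence to equal spacing for Dyson-type flows on the circle (here, the Dyson case is $s=\frac12$, $\ep=0$). See also \cite{FIM} for comparison methods in dislocation dynamics and \cite{GLM} for contraction estimates for one-dimensional Riesz gases. The contribution of this note is to show that these elementary tools, applied directly to the Gagliardo energy and its mollifications, suffice for the whole theorem.

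\section{Setting of the problem}

We begin by fixing the notation for configurations and energies.

\subsection{Configurations}
Fix an integer $\Lambda\ge2$; for $\Lambda=1$ every configuration is equi-spaced and there is nothing to prove. Let $\T:=\R/\Lambda\Z$ and $\nper{r}:=\min_{z\in\Z}|r+\Lambda z|$.

We list the particles from left to right, with multiplicity. A configuration is thus a non-decreasing sequence $X=(x_i)_{i\in\Z}$ with $x_{i+\Lambda}=x_i+\Lambda$. We identify it with a point of the convex set
\[
\X^\Lambda:=\{(x_1,\dots,x_\Lambda)\in\R^\Lambda:\ x_1\le\dots\le x_\Lambda\le x_1+\Lambda\},
\]
endowed with the Euclidean distance. The smallest gap of $X$ is $\delta(X):=\min_i(x_{i+1}-x_i)\in[0,1]$, and
\begin{equation}\label{range}
\delta(X)\le x_{i+k}-x_i\le\Lambda-\delta(X),\qquad \sum_{i=1}^\Lambda(x_{i+k}-x_i)=k\Lambda\qquad\text{for }k=1,\dots,\Lambda-1 .
\end{equation}
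For $d\ge0$ the set $\rs^\Lambda_d:=\{X\in\X^\Lambda:\delta(X)>d\}$ is convex and open in $\R^\Lambda$. The elements of $\rs^\Lambda:=\rs_0^\Lambda$ are called regular. The class $\cs^\Lambda$ of equi-spaced configurations consists of the sequences $(i+\tau)_{i\in\Z}$ with $\tau\in\R$. The barycenter of $X$ is $\frac1\Lambda\sum_{i=1}^\Lambda x_i$.

\begin{remark}\label{labels}
In \cite{DGP}, positions are reduced to $[0,\Lambda)$ and sorted before two configurations are compared in the norm $\nper{\cdot}$. Read literally, that distance jumps when a particle crosses the origin, so labels have to be carried along, as they are here. The resulting quantity does not depend on the labelling: if $X\in\rs^\Lambda$ and $Y\in\cs^\Lambda$ have the same barycenter, then $|X-Y|^2$ is the minimum of $\sum_{i=1}^\Lambda\nper{x_i-y_{\pi(i)}}^2$ over all permutations $\pi$. Indeed, lift an optimal matching to a periodic one on $\R$. It preserves the order, since undoing an inversion lowers the cost. Hence it pairs $x_i$ with $y_{i+m}=y_i+m$ for a fixed $m\in\Z$, and its cost is $|X-Y|^2+\Lambda m^2$.
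\end{remark}

\subsection{The energy functionals}
Let $\rho\in C_c^\infty(-1,1)$ be non-negative with unit integral, and let $\rho_\ep:=\frac1\ep\rho(\frac\cdot\ep)$. Given $X\in\X^\Lambda$, let $\mu^X:=\sum_{i\in\Z}\delta_{x_i}$ and let $u^X$ be a primitive of $\ud x-\mu^X$; it is $\Lambda$-periodic. We write $\mu^X_\ep$ and $u^X_\ep$ for their convolutions with $\rho_\ep$, with $\mu_0^X:=\mu^X$ and $u_0^X:=u^X$. For $0<s<1$ and $\ep\ge0$ we set
\[
\E^s_\ep(X):=\frac12\int_0^\Lambda\ud x\int_\R\frac{|u^X_\ep(x)-u^X_\ep(y)|^2}{|x-y|^{1+2s}}\ud y,\qquad \E^s:=\E^s_0 .
\]
As in \cite{DGP}, the fractional Laplacian is normalized by
\[
(-\Delta)^su^X(x):=2\,\mathrm{p.v.}\!\int_\R\frac{\bar u^X(x)-u^X(y)}{|x-y|^{1+2s}}\ud y,
\]
where $\bar u^X(x)$ is the mean of the two one-sided limits of $u^X$ at $x$.

\section{The pair interaction and its variations}

In this section we rewrite the energy as a finite sum over pairs and differentiate that sum. Throughout, $0<s<1$.

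\subsection{The pair potential}
Let $K(t):=\sum_{z\in\Z}|t+\Lambda z|^{-1-2s}$. If $f$ is even and $\Lambda$-periodic, then
\begin{equation}\label{fold}
\frac12\int_\R\frac{f(t)}{|t|^{1+2s}}\ud t=\int_0^{\Lambda/2}f(t)K(t)\ud t,
\end{equation}
provided $f\ge0$ or the integrals converge absolutely. On $(0,\Lambda)$ the kernel $K$ is smooth, convex and symmetric about $\Lambda/2$, so that
\[
K\ge K(\Lambda/2)=\tfrac12\gamma(s)\Lambda^{-1-2s},\qquad\text{where }\ \gamma(s):=2\sum_{z\in\Z}\big|z+\tfrac12\big|^{-1-2s}.
\]
We define the pair potential by
\begin{equation}\label{defg}
g(r):=\int_0^{\Lambda/2}\big(t-\nper{r}\big)_+K(t)\ud t .
\end{equation}
It is a non-negative, non-increasing function of $\nper r$. Since $K(t)-t^{-1-2s}$ is bounded on $(0,\Lambda/2]$, the integral $\int_\T g=\int_0^{\Lambda/2}t^2K(t)\ud t$ is finite, while $\lim_{r\to0}g(r)=g(0)=\int_0^{\Lambda/2}tK(t)\ud t$ is finite if and only if $s<\frac12$. By the symmetry of $K$, for every $r\in(0,\Lambda)$,
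\begin{equation}\label{derg}
g(r)=\int_r^{\Lambda/2}(t-r)K(t)\ud t,\qquad g'(r)=-\int_r^{\Lambda/2}K(t)\ud t,\qquad g''(r)=K(r).
\end{equation}
For $\ep\ge0$ we set
\begin{equation}\label{defgep}
g_\ep(r):=\iint g\big(r+\ep(a-b)\big)\rho(a)\rho(b)\ud a\ud b .
\end{equation}
This function is even and $\Lambda$-periodic, it is smooth if $\ep>0$, and $g_0=g$. As $|a-b|<2$ in \eqref{defgep},
\begin{equation}\label{convex}
g_\ep''\ge\tfrac12\gamma(s)\Lambda^{-1-2s}>0\qquad\text{on }(2\ep,\Lambda-2\ep).
\end{equation}
The corresponding interaction energy is
\begin{equation}\label{defW}
\W^s_\ep(X):=\sum_{\substack{i,j=1\\ i\ne j}}^\Lambda g_\ep(x_j-x_i)=\sum_{k=1}^{\Lambda-1}\sum_{i=1}^\Lambda g_\ep(x_{i+k}-x_i).
\end{equation}

\begin{proposition}\label{pair}
Assume that $\ep>0$, or that $\ep=0$ and $s<\frac12$. Then
\[
\E^s_\ep=\W^s_\ep+c_\ep\quad\text{on }\X^\Lambda,\qquad\text{where }\ c_\ep:=\Lambda g_\ep(0)-\Lambda\int_\T g\in\R .
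\]
\end{proposition}
\begin{proof}
Regard $\nu:=\mu_\ep^X$ as a measure of mass $\Lambda$ on $\T$, and let $0<t<\Lambda/2$. For a.e.\ $x$ we have $u_\ep^X(x+t)-u_\ep^X(x)=t-\nu((x,x+t])$. The set of $x\in\T$ for which the arc $(x,x+t]$ contains two given points $y,y'$ has measure $(t-\nper{y-y'})_+$; for a single point it has measure $t$. Expanding the square, we get
\[
\int_0^\Lambda|u_\ep^X(x+t)-u_\ep^X(x)|^2\ud x=\iint_{\T^2}\big(t-\nper{y-y'}\big)_+\ud\nu(y)\ud\nu(y')-\Lambda t^2 .
\]
The left-hand side is even and $\Lambda$-periodic as a function of $t\in\R$. We multiply by $K(t)$ and integrate over $(0,\Lambda/2)$. By \eqref{fold} and Tonelli's theorem,
\[
\E^s_\ep(X)=\iint_{\T^2}g(y-y')\ud\nu(y)\ud\nu(y')-\Lambda\int_\T g=\sum_{i,j=1}^\Lambda g_\ep(x_j-x_i)-\Lambda\int_\T g.\qedhere
\]
\end{proof}

\subsection{First and second variations}
Let $0\le\ep<\frac12$. By \eqref{range}, $\W^s_\ep$ is smooth on $\rs^\Lambda_{2\ep}$. There, since $g_\ep'$ is odd and periodic,
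\begin{equation}\label{var}
\partial_{x_i}\W^s_\ep(X)=-2\sum_{k=1}^{\Lambda-1}g_\ep'(x_{i+k}-x_i),\qquad
\langle\nabla^2\W^s_\ep(X)h,h\rangle=\sum_{i\ne j}g_\ep''(x_j-x_i)(h_j-h_i)^2 .
\end{equation}
The components of the gradient add up to zero, by translation invariance. On $\cs^\Lambda$ they are also equal to each other, so $\nabla\W^s_\ep=0$ on $\cs^\Lambda$.

If $\sum_ih_i=0$, then $\sum_{i\ne j}(h_j-h_i)^2=2\Lambda|h|^2$, and by \eqref{convex} the second variation is at least $\gamma(s)\Lambda^{-2s}|h|^2$. Integrating along a segment, we find that for all $X,Y\in\rs^\Lambda_{2\ep}$ with the same barycenter
\begin{equation}\label{mono}
\langle\nabla\W^s_\ep(X)-\nabla\W^s_\ep(Y),X-Y\rangle\ge\gamma(s)\Lambda^{-2s}|X-Y|^2 .
\end{equation}

The next proposition is needed only for the limit $\ep\to0$. It identifies $\W_0^s$, up to an additive constant, with the renormalized energy of \cite{DGP}.

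\begin{proposition}\label{renorm}
Let $0<4\ep\le d\le\delta(X)$. Then
\begin{equation}\label{error}
|\W^s_\ep(X)-\W^s_0(X)|+|\nabla\W^s_\ep(X)-\nabla\W^s_0(X)|\le C(s,\Lambda,d)\,\ep^2 .
\end{equation}
Moreover, $\partial_{x_i}\W^s_0(X)=(-\Delta)^su^X(x_i)$ for every $X\in\rs^\Lambda$ and every $i$.
\end{proposition}
\begin{proof}
The function $g$ is smooth on $[\frac d2,\Lambda-\frac d2]$ and $\iint(a-b)\rho(a)\rho(b)\ud a\ud b=0$. Taylor's formula in \eqref{defgep} therefore gives $|g_\ep-g|+|g_\ep'-g'|\le C\ep^2$ on $[d,\Lambda-d]$, and \eqref{error} follows.

The function $f(t):=2\bar u^X(x_i)-u^X(x_i+t)-u^X(x_i-t)$ is even, periodic and bounded. For a.e.\ $t>0$ it equals $\mu^X((x_i,x_i+t))-\mu^X((x_i-t,x_i))$, so it vanishes near $0$. By \eqref{fold}, $(-\Delta)^su^X(x_i)=2\int_0^{\Lambda/2}fK$. A particle at $x_i+r$ modulo $\Lambda$, with $0<r<\Lambda$, contributes $2\int_r^{\Lambda/2}K$ if $r\le\Lambda/2$, and $-2\int_{\Lambda-r}^{\Lambda/2}K$ otherwise. Both expressions equal $-2g'(r)$, and we conclude by \eqref{var}.
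\end{proof}

\begin{remark}\label{self}
By \eqref{derg}, near the origin $g$ differs by a continuous function from $-\log|r|$ if $s=\frac12$, and from $\frac{|r|^{1-2s}}{2s(2s-1)}$ if $s>\frac12$. Hence, up to a term with a finite limit as $\ep\to0$, the self-energy $c_\ep/\Lambda$ equals $|\log\ep|$ in the first case, and in the second
\[
\frac{m_\rho\,\ep^{1-2s}}{2s(2s-1)},\qquad\text{where }\ m_\rho:=\iint|a-b|^{1-2s}\rho(a)\rho(b)\ud a\ud b>2^{1-2s}.
\]
So, for the renormalized energies to converge when $s>\frac12$, the factor $2^{1-2s}$ in the constant $\sigma^s(\ep)$ of \cite{DGP} has to be replaced by $m_\rho$. This affects neither minimizers nor gradient flows.
\end{remark}

\section{Minimal configurations}

Both theorems of this section follow from the tangent line inequality
\begin{equation}\label{tangent}
g_\ep(r)>g_\ep(k)+g_\ep'(k)(r-k)\qquad\text{for }k=1,\dots,\Lambda-1\text{ and }r\in[0,\Lambda]\setminus\{k\}.
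\end{equation}
Indeed, suppose that it holds, and apply it to each term of \eqref{defW} with $r=x_{i+k}-x_i$. The linear terms cancel by \eqref{range}. Thus $\W^s_\ep(X)\ge\Lambda\sum_{k=1}^{\Lambda-1}g_\ep(k)$, with equality if and only if $x_{i+k}-x_i=k$ for all $i$ and $k$. By Proposition \ref{pair}, the set of global minimizers of $\E^s_\ep$ is then $\cs^\Lambda$.

\begin{theorem}\label{minsub}
Let $0<s<\frac12$. Each of the following sets equals $\cs^\Lambda$: the global minimizers of $\E^s$ in $\X^\Lambda$, its local minimizers in $\X^\Lambda$, and its critical points in $\rs^\Lambda$.
\end{theorem}
\begin{proof}
The potential $g$ is continuous and strictly convex on $[0,\Lambda]$, so \eqref{tangent} holds with $\ep=0$. Moreover, $\E^s=\W_0^s+c_0$ is convex on $\X^\Lambda$ by \eqref{defW}. Hence its local minimizers and its critical points are global minimizers. We have already seen that the points of $\cs^\Lambda$ are critical.
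\end{proof}

\begin{theorem}\label{minsuper}
Let $\frac12\le s<1$. For all sufficiently small $\ep>0$, the global minimizers of $\E^s_\ep$ in $\X^\Lambda$ are exactly the elements of $\cs^\Lambda$.
\end{theorem}
\begin{proof}
Let $\ep\le\frac14$. For $r\in[2\ep,\Lambda-2\ep]$, \eqref{tangent} follows from \eqref{convex}. For the other values of $r$ we have $\nper r<2\ep$, so $g_\ep(r)\ge g(4\ep)$ by \eqref{defgep} and the monotonicity of $g$. Now $g(4\ep)\to+\infty$ as $\ep\to0$, whereas the right-hand side of \eqref{tangent} is at most $\max_{[1/2,\Lambda-1/2]}(g+\Lambda|g'|)$. Hence \eqref{tangent} holds for small $\ep$.
\end{proof}

\begin{remark}
Theorem \ref{minsuper} holds for all $0<\ep\le\frac1{16}$, independently of $\Lambda$, $s$ and $\rho$. By the symmetry $(r,k)\mapsto(\Lambda-r,\Lambda-k)$, it suffices to check \eqref{tangent} for $0\le r<2\ep$. The left-hand side is then at least $g(\frac14)$. The right-hand side is decreasing in $k\in[1,\Lambda-1]$, its derivative being $g_\ep''(k)(r-k)$. Since $g$ and $|g'|$ decrease with $\nper\cdot$, it is at most $g_\ep(1)+|g_\ep'(1)|\le g(\frac78)+|g'(\frac78)|$. Finally, by \eqref{derg},
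\begin{align*}
g(\tfrac14)-g(\tfrac78)-|g'(\tfrac78)|&=\int_{1/4}^{7/8}\big(t-\tfrac14\big)K(t)\ud t-\frac38\int_{7/8}^{\Lambda/2}K(t)\ud t\\
&\ge\int_{1/4}^{7/8}\frac{t-\frac14}{t^2}\ud t-\frac38\int_{7/8}^{+\infty}\frac{\mathrm dt}{t^{1+2s}}\ge\log\frac72-\frac57-\frac{24}{49}>0 .
\end{align*}
\end{remark}

\section{Dynamics}

Let $0<s<1$, $X^0\in\rs^\Lambda$ and $0\le\ep<\frac12\delta(X^0)$. We consider the Cauchy problem
\begin{equation}\label{cauchy}
\dot X=-\nabla\W^s_\ep(X),\qquad X(0)=X^0 .
\end{equation}
By Proposition \ref{pair}, this is the gradient flow of $\E^s_\ep$ if $\ep>0$, and of $\E^s$ if $\ep=0$ and $s<\frac12$. If $\ep=0$ and $s\ge\frac12$, it is the gradient flow of the renormalized energy, which by Proposition \ref{renorm} reads $\dot x_i=-(-\Delta)^su^X(x_i)$. We treat the three cases together.

\subsection{Absence of collisions and exponential convergence}

\begin{theorem}\label{decay}
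Problem \eqref{cauchy} has a unique solution $X_\ep$ on $[0,+\infty)$, and $t\mapsto\delta(X_\ep(t))$ is non-decreasing. In particular, $X_\ep(t)\in\rs^\Lambda$ for all $t\ge0$. If $X^\infty$ is the element of $\cs^\Lambda$ with the same barycenter as $X^0$, then
\begin{equation}\label{rate}
|X_\ep(t)-X^\infty|\le e^{-\gamma(s)\Lambda^{-2s}t}\,|X^0-X^\infty|\qquad\text{for all }t\ge0 .
\end{equation}
\end{theorem}
\begin{proof}
The vector field is smooth on the open set $\rs^\Lambda_{2\ep}$, which contains $X^0$. Let $X$ be the unique maximal solution in this set, and let $d_i:=x_{i+1}-x_i$. By \eqref{var},
\[
\dot d_i=2\sum_{k=1}^{\Lambda-1}\Big[g_\ep'(x_{i+1+k}-x_{i+1})-g_\ep'(x_{i+k}-x_i)\Big].
\]
In each bracket both arguments lie in $(2\ep,\Lambda-2\ep)$, where $g_\ep'$ is increasing, and the first argument minus the second is $d_{i+k}-d_i$. Therefore $\dot d_i\ge0$ whenever $d_i$ is a smallest gap.

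The function $\delta(X(t))=\min_id_i(t)$ is locally Lipschitz. At any $t>0$ where it is differentiable, its derivative equals $\dot d_i(t)$ for every index $i$ attaining the minimum. Hence it is non-decreasing. The solution thus stays in the closed set $\{\delta\ge\delta(X^0)\}\subset\rs^\Lambda_{2\ep}$, on which the vector field is bounded by \eqref{range} and \eqref{var}. It follows that the solution is global.

The barycenter is conserved, because the components of the gradient add up to zero. Since $\nabla\W^s_\ep(X^\infty)=0$, inequality \eqref{mono} gives
\[
\frac12\frac{\mathrm d}{\mathrm dt}|X-X^\infty|^2=-\langle\nabla\W^s_\ep(X)-\nabla\W^s_\ep(X^\infty),X-X^\infty\rangle\le-\gamma(s)\Lambda^{-2s}|X-X^\infty|^2,
\]
and \eqref{rate} follows.
\end{proof}

\begin{remark}\label{sharp}
The power $\Lambda^{-2s}$ is optimal. Let $Y\in\cs^\Lambda$, $0\le\ep\le\frac14$ and $h_j:=\cos(2\pi j/\Lambda)$. Then $\sum_jh_j=0$, $|h|^2\ge\Lambda/2$ and $|h_{i+k}-h_i|\le2\pi\nper k/\Lambda$. Moreover, $g_\ep''(k)\le C(s)\nper k^{-1-2s}$ for $k=1,\dots,\Lambda-1$, because it is an average of $K$ over $[k-\frac12,k+\frac12]$. By \eqref{var},
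\[
\langle\nabla^2\W^s_\ep(Y)h,h\rangle\le\frac{4\pi^2C(s)}{\Lambda}\sum_{k=1}^{\Lambda-1}\nper k^{1-2s}\le\Gamma(s)\Lambda^{-2s}|h|^2
\]
for a constant $\Gamma(s)$ depending only on $s$. Take $X^0=Y+\theta h$, differentiate $|X_\ep(t)-Y|^2$ at $t=0$ and let $\theta\to0$. This shows that \eqref{rate} fails for every rate larger than $\Gamma(s)\Lambda^{-2s}$.
\end{remark}

\subsection{The limit as $\ep\to0$}

\begin{theorem}\label{limit}
Let $0<s<1$ and $X^0\in\rs^\Lambda$. For $0<\ep\le\frac14\delta(X^0)$, the gradient flow $X_\ep$ of $\E^s_\ep$ and the gradient flow $X_0$ of $\W^s_0$, both starting from $X^0$, satisfy
\[
\sup_{t\ge0}|X_\ep(t)-X_0(t)|\le C\big(s,\Lambda,\delta(X^0)\big)\,\ep^2 .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{decay} and its proof, both trajectories are global, stay in $\{\delta\ge\delta(X^0)\}$ and keep the barycenter of $X^0$. Set $h:=X_\ep-X_0$. By \eqref{mono} for $\W^s_0$ and by \eqref{error},
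\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}|h|^2&=-\langle\nabla\W^s_0(X_\ep)-\nabla\W^s_0(X_0),h\rangle-\langle\nabla\W^s_\ep(X_\ep)-\nabla\W^s_0(X_\ep),h\rangle\\
&\le-\gamma(s)\Lambda^{-2s}|h|^2+C\ep^2|h| .
\end{align*}
The right-hand side is negative when $|h|>C\Lambda^{2s}\ep^2/\gamma(s)$. Since $h(0)=0$, this value is never exceeded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHP} Abuzaid, O., Healey, V.O., Peltola, E.: Large deviations of Dyson Brownian motion on the circle and multiradial SLE(0+). arXiv:2407.13762 (2024).

\bibitem{CK} Cohn, H., Kumar, A.: Universally optimal distribution of points on spheres. {\it J. Amer. Math. Soc.} {\bf 20} (2007), 99--148.

\bibitem{DGP} De Luca, L., Goldman, M., Ponsiglione, M.: Dynamics of screened particles towards equi-spaced ground states. arXiv:2505.21768 (2025).

\bibitem{DPPS} De Luca, L., Pini, G., Ponsiglione, M., Santilli, F.: Periodic ground states for a one-parameter family of nonlocal energies on the real line. arXiv:2607.29663 (2026).

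\bibitem{DPS} De Luca, L., Ponsiglione, M., Spadaro, E.N.: Two slope functions minimizing fractional seminorms and applications to misfit dislocations. {\it SIAM J. Math. Anal.} {\bf 56} (2024), 1179--1196.

\bibitem{FIM} Forcadel, N., Imbert, C., Monneau, R.: Homogenization of some particle systems with two-body interactions and of the dislocation dynamics. {\it Discrete Contin. Dyn. Syst.} {\bf 23} (2009), 785--826.

\bibitem{GK} Georgakopoulos, A., Kolountzakis, M.N.: On particles in equilibrium on the real line. {\it Proc. Amer. Math. Soc.} {\bf 145} (2017), 3501--3511.

\bibitem{GLM} Guillin, A., Le Bris, P., Monmarch\'e, P.: On systems of particles in singular repulsive interaction in dimension one: log and Riesz gas. arXiv:2204.10653 (2022).

\bibitem{HSST} Hardin, D., Saff, E.B., Shu, R., Tadmor, E.: Dynamics of particles on a curve with pairwise hyper-singular repulsion. arXiv:2010.05431 (2020).

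\bibitem{L} Lebl\'e, T.: A uniqueness result for minimizers of the 1D log-gas renormalized energy. {\it J. Funct. Anal.} {\bf 268} (2015), 1649--1677.

\bibitem{Lewin} Lewin, M.: Coulomb and Riesz gases: the known and the unknown. {\it J. Math. Phys.} {\bf 63} (2022), 061101.

\bibitem{Pei} Pei, Y.R.: Uniform displacement bounds and Gibbs limits for periodic one-dimensional Riesz gases. arXiv:2609.28503 (2026).

\bibitem{PS} Pini, G., Santilli, F.: $\Gamma$-convergence, variational analysis and characterisation of minimisers for $(s,p)$-Gagliardo energies in the flat $d$-torus. arXiv:2604.25520 (2026).

\bibitem{SS} Sandier, E., Serfaty, S.: 1D log gases and the renormalized energy: crystallization at vanishing temperature. {\it Probab. Theory Related Fields} {\bf 162} (2015), 795--846.

\bibitem{TS} Torquato, S., Stillinger, F.H.: Local density fluctuations, hyperuniformity, and order metrics. {\it Phys. Rev. E} {\bf 68} (2003), 041113.

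\bibitem{V} Ventevogel, W.J.: On the configuration of a one-dimensional system of interacting particles with minimum potential energy per particle. {\it Physica A} {\bf 92} (1978), 343--361.

\end{thebibliography}
\end{document}
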